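# Turning Welfare into Revenue by Information Design: A Tight log log n Bound for Pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller faces n independent buyers and chooses both the mechanism and what each buyer privately learns about his own values. We prove that she can collect an Ω(1/log log n) fraction of the first-best welfare as revenue in every downward-closed environment. Valuations are arbitrary, and each buyer's values may be arbitrarily correlated across items. For unit-demand and subadditive buyers, sequential posted prices achieve this bound. The rate is optimal for pricing, even when the benchmark is the optimal revenue, and no mechanism guarantees a constant fraction of welfare. For one buyer with production costs, the loss from pricing is Θ(log m) in the number of products. Finally, we disprove the conjecture of Cai, Li and Wu that pricing always extracts two-thirds of the welfare from a single unit-demand buyer.

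## 1. Introduction

### 1.1 Previous results

If a buyer knows his values and they are correlated across items, pricing guarantees no positive fraction of the optimal revenue [BCKW, HN]. Constant-factor results for simple multi-buyer mechanisms, such as [CZ], assume independence across items.

Bergemann and Pesendorfer [BP] let the seller also design each buyer's information. The best distribution-free guarantees I know in this model cover two special cases.

- **One item, many buyers.** Sequential pricing earns a 1−1/e fraction of the welfare [CLW24].
- **Many items, one unit-demand buyer.** A uniform price earns 1/2 of the welfare, and item prices earn 3/5. With two items the tight fraction is 2/3 [CLW25].

Cai, Li and Wu [CLW25] conclude that information design makes pricing competitive. They ask for extensions to other environments, such as combinatorial valuations, and they conjecture that 2/3 is the exact guarantee for any number of items. I know of no earlier distribution-free guarantee for many buyers competing for heterogeneous items.

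### 1.2 Model

Buyer i has a finite set Oᵢ of outcomes, including a null outcome ∅. The set of feasible outcome profiles is *downward closed*: replacing any coordinate by ∅ preserves feasibility. We delete outcomes that occur in no feasible profile.

The states ω₁,…,ωₙ are independent and have known finite distributions. Buyer i has value vᵢ(ωᵢ,o) ≥ 0, with vᵢ(ωᵢ,∅)=0, and quasilinear utility.

As in [BP, CLW24], buyers start uninformed. For each i, the seller commits to an *experiment*, a randomized map from ωᵢ to a signal that only buyer i sees. Experiments use independent randomness. The seller then runs a Bayesian incentive compatible (BIC) mechanism that is individually rational (IR) given each signal. Indifferent buyers follow the seller's recommendation.

Write WEL for the first-best expected welfare and OPT ≤ WEL for the optimal revenue. In a combinatorial auction with m items, outcomes are bundles. For unit-demand buyers, outcomes are single items.

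### 1.3 New results

Let α(n) = 288(1+log₂log₂(8n)).

**Theorem 1.**

**(a)** In every downward-closed environment, OPT ≥ WEL/α(n).

**(b)** Fix an arrival order, and let W be the welfare of the best online allocation rule. Sequential posted prices on deterministic outcomes earn at least W/α(n). Here each buyer's menu and experiment are chosen when he arrives.

**(c)** For unit-demand buyers, there are experiments and buyer-specific item prices, all fixed in advance, that earn at least WEL/α(n) in every fixed arrival order.

In (b) and (c), n may be replaced by the largest number of buyers who can be served together.

For independent monotone subadditive valuations, Correa and Cristi [CC] give an online rule with welfare at least WEL/(6+ε), for every ε>0. By (b), sequential bundle pricing therefore earns Ω(WEL/α(min{n,m})) in subadditive combinatorial auctions.

Our lower bound covers a broad class. In a *pricing mechanism*, each buyer is shown an experiment and a list of item prices, and after seeing his signal he takes a best option. The experiment and the list may be random, but must be independent of his own state. This includes sequential pricing with adaptive, personalized prices and experiments. By the taxation principle, it also includes every mixture of deterministic dominant-strategy mechanisms that are IR at each signal profile.

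**Theorem 2.** Each of the following holds for infinitely many n, for some instance with n i.i.d. unit-demand buyers and at most n items.

**(a)** Every pricing mechanism earns O(OPT/log log n).

**(b)** OPT = O(WEL/(log log n)^{2/3}).

Thus the worst-case loss from pricing is **Θ(log log n)**, against either welfare or optimal revenue. The constant guarantees of [CLW24] and [CLW25] have no common extension.

**Theorem 3.** Suppose one unit-demand buyer faces m products with production costs. Pricing earns as profit at least a 1/(1+1/2+…+1/m) fraction of the first-best surplus. On some instances it earns only an O(1/log m) fraction of the optimal profit.

**Theorem 4.** The two-thirds conjecture is false. There is an instance with one unit-demand buyer, four products, four states and no costs in which the best pricing revenue is strictly below (2/3)WEL.

### 1.4 Ideas and credit

The proof in [CLW25] pools rare high-value states with common states until a single price fits all signals. With several buyers this fails, because the pooled states consume items that other buyers need. Many price levels are then necessary, and cheap offers compete with expensive ones. Our main tool, Lemma 5, handles supply and this competition together. It uses the binary expansions of K price levels to lose only O(log K).

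The other ingredients are adapted from earlier work:

- surrogate reports, from [HKM, BH];
- the market-clearing step, in the spirit of [DW];
- balanced item thresholds, from [FGL];
- subsampling at many densities in Theorem 3, from unique coverage [DFHS].

## 2. One buyer under supply constraints

Let ω range over a finite probability space, which may include coins of the experiment. Let T be a finite set of options with values v(ω,t) ≥ 0. Center the values by setting

$$\bar v(t)=\mathbb E\,v(\omega,t),\qquad u(\omega,t)=v(\omega,t)-\bar v(t),\qquad u(\omega,\varnothing)=0.$$

We are given a *reference option* τ(ω) ∈ T∪{∅}. Put

$$w(\omega)=u(\omega,\tau(\omega)),\qquad s(t)=\Pr[\tau=t].$$

We call s(t) the *supply* of t, and we delete options with zero supply. Assume that, for some a>0 and integer K ≥ 1, we have a ≤ w(ω) < 2^K a whenever τ(ω) ≠ ∅. Let D = 1+⌊log₂K⌋. For a signal σ, write u_σ(t) = E[u(ω,t) | σ].

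**Lemma 5.** There are a set T′ ⊆ T, markups r(t)>0 for t∈T′, and an experiment with signals T′∪{⊥} with the following properties. Signal t has probability q(t) ≤ s(t)/2, and

$$u_t(t)-r(t)\ \ge\ \max\big(\{0\}\cup\{u_t(t'):t'\in T',\ r(t')<r(t)\}\big),\tag{1}$$

$$\sum_{t\in T'}r(t)q(t)\ \ge\ \frac{\mathbb E w}{24D}.\tag{2}$$

**Proof.** *Step 1: levels.* For l=1,…,K, put P_l = 2^l a/6. If τ(ω) ≠ ∅, let κ(ω) be the level satisfying

$$3P_{\kappa(\omega)}\le w(\omega)<6P_{\kappa(\omega)}.$$

The *class* of l is the largest c such that 2^c divides l. There are D classes. For l of class c, put l⁻ = l−2^c.

The *ladder* of ω consists of the positive terms of κ(ω), κ(ω)⁻, κ(ω)⁻⁻,…. It is empty if τ(ω)=∅. A ladder contains at most one level of each class. Moreover,

$$l'<l\ \text{ of the same class}\quad\Longrightarrow\quad l'<l^-,\tag{3}$$

since distinct levels of class c differ by at least 2^{c+1}.

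*Step 2: a greedy assignment at each level.* Put g₀=0 and run rounds l=1,…,K. In round l, the *gain* of state ω from option t is

$$\gamma_l(\omega,t)=u(\omega,t)-g_{l^-}(\omega).$$

Starting from zero, we build weights x_l(ω,t) ≥ 0. The *load* of t is L_l(t) = E[x_l(ω,t)γ_l(ω,t)]. Option t is *full* when its load reaches P_l s(t).

Process the states whose ladder contains l, one at a time. Each has one fresh unit of weight. It pours this weight continuously into a non-full option of largest gain, provided that gain is at least P_l. It stops when its unit is spent or no such option remains. At the end of the round, define for every state

$$g_l(\omega)=\max\big(\{0\}\cup\{u(\omega,t):t\text{ is not full in round }l\}\big).$$

If l is in the ladder of ω, then

$$\sum_t x_l(\omega,t)\gamma_l(\omega,t)\ \ge\ g_l(\omega)-g_{l^-}(\omega)-P_l.\tag{4}$$

This is trivial when the right side is negative. Otherwise, an option attaining g_l(ω) was available throughout the round and had gain at least P_l. So ω spent its whole unit at gains of at least g_l(ω)−g_{l⁻}(ω).

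*Step 3: accounting.* Let λ(t) be the last round in which t is full, or 0 if there is none. Put P₀=0 and Z = Σ_t P_{λ(t)}s(t).

Summing (4) over the ladder shows that the total gain of ω is at least g_{κ(ω)}(ω)−2P_{κ(ω)}. If τ(ω) is not full in round κ(ω), this is at least w(ω)/3. If it is full, then w(ω) < 6P_{λ(τ(ω))}. Hence

$$\mathbb Ew\ \le\ 3\sum_{l,t}L_l(t)+6Z.$$

Call (l,t) *live* if L_l(t)>0 and l ≥ λ(t), and let V be the total load of the live pairs. The pairs (λ(t),t) show that V ≥ Z. The pairs that are not live carry load at most Z, because Σ_{l<λ}P_l ≤ P_λ. Therefore

$$\mathbb Ew\ \le\ 3(V+Z)+6Z\ \le\ 12V.$$

Fix a class whose live pairs carry load at least Ew/(12D).

*Step 4: markups.* Suppose l′<l both belong to this class and (l′,t′) is live. By (3), λ(t′) ≤ l′ < l⁻, so t′ is not full in round l⁻. Thus

$$u(\omega,t')\le g_{l^-}(\omega)\quad\text{for every }\omega.\tag{5}$$

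In particular, t′ has no load in round l. Each option therefore has at most one live level in the chosen class. Let T′ consist of the options that have one. For t∈T′ with live level l, put

$$r(t)=P_l,\qquad x(\omega,t)=x_l(\omega,t),\qquad Q(t)=L_l(t)/P_l.$$

Every gain used in round l is at least P_l, so E x(ω,t) ≤ Q(t) ≤ s(t). Also Σ_t x(ω,t) ≤ 1, because each ladder meets the class at most once.

*Step 5: the experiment.* In state ω, send signal t with probability

$$\tfrac12\big(x(\omega,t)+Q(t)-\mathbb E\,x(\cdot,t)\big).$$

These probabilities are nonnegative and sum to at most one. Send ⊥ otherwise. Then q(t)=Q(t)/2, which gives (2).

Because u is centered, the state-independent part of the signal contributes nothing to its mean:

$$u_t(t')=\mathbb E[x(\omega,t)u(\omega,t')]/Q(t).$$

Taking t′=t gives

$$u_t(t)-r(t)=\mathbb E[x(\omega,t)g_{l^-}(\omega)]/Q(t)\ \ge\ 0.$$

By (5), this quantity is at least u_t(t′) whenever r(t′)<r(t). This proves (1). ∎

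At prices v̄(t)+r(t), a buyer with signal t is willing to buy t. He also strictly prefers it to every option with a smaller markup. He may still prefer some other option, which could violate supply. Clearing the market repairs this.

**Lemma 6.** There are an experiment and prices on a subset of T under which each t is bought with probability at most s(t), and revenue is at least Ew/(36D).

**Proof.** Use the experiment of Lemma 5. Over y ≥ 0, maximize Σ y(σ,t)(u_σ(t)−r(t)) subject to

$$\sum_{t\in T'} y(\sigma,t)\le\Pr[\sigma],\qquad \sum_\sigma y(\sigma,t)\le s(t).$$

Among the optima, choose one of largest total mass. Let π(t) ≥ 0 be optimal dual variables for the supply constraints, and post prices v̄(t)+r(t)+π(t). By complementary slackness, y describes best responses, and π(t)=0 unless t is sold out. Revenue is at least Y = Σ y(σ,t)r(t).

Since q(t) ≤ s(t)/2, the sold-out options contribute at most Y/2 to Σ r(t)q(t).

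Suppose t is not sold out. Then signal t always buys, since otherwise we could increase y(t,t) without lowering the objective. By (1) and π(t)=0, it buys only options with markup at least r(t). So the options that are not sold out contribute at most Y. Hence 3Y/2 ≥ Ew/(24D). ∎

## 3. Proof of Theorem 1

In each part we give buyer i a reference option τᵢ. The total expected value of these options is W, where W=WEL in (a) and (c). We may assume W>0.

- **In (a),** fix an efficient allocation rule A. The options are reports t of buyer i's state. Their values are vᵢ(ωᵢ,t) = E_{ω₋ᵢ} vᵢ(ωᵢ,Aᵢ(t,ω₋ᵢ)), and τᵢ=ωᵢ.
- **In (b),** the options are outcomes, and τᵢ is the outcome assigned by an optimal online rule. By backward induction, we may take τᵢ to depend only on ωᵢ and the history of earlier outcomes.
- **In (c),** the options are items, and τᵢ is i's item in an efficient matching. Buyer i's experiment simulates ω₋ᵢ with its own coins.

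Let wᵢ = uᵢ(ωᵢ,τᵢ), so that

$$W=\sum_i\mathbb E\,\bar v_i(\tau_i)+\sum_i\mathbb E\,w_i.$$

Put a=W/(4n). The terms with wᵢ<a contribute at most W/4. This is the only use of n, and in (b) and (c) the largest number of served buyers can replace it. At least one of the following sums is therefore at least W/4:

$$S_0=\sum_i\mathbb E\,\bar v_i(\tau_i),\qquad S_1=\sum_i\mathbb E[w_i;\,a\le w_i\le W],\qquad S_2=\sum_i\mathbb E[w_i;\,w_i>W].$$

**The case S₂ ≥ W/4.** Let vᵢ\* = max_o vᵢ(ωᵢ,o) and Hᵢ = E[vᵢ\*; vᵢ\*>W]. Since wᵢ ≤ vᵢ\*, we have ΣHᵢ ≥ W/4. Price every non-null outcome at W.

Group buyer i's states with vᵢ\*>W by their favorite outcome. If a group contributes h to Hᵢ, add other states to it until its probability is h/W or no other states remain. Reveal the group. Values are nonnegative, so the buyer is willing to buy with probability at least min{1,Hᵢ/W}.

Visit the buyers until one buys. This is feasible and earns at least (1−e^{−1/4})W > W/5. In (c) we need not stop after the first sale.

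**The other cases.** If S₀ ≥ W/4, reveal nothing and price each option t at v̄ᵢ(t). The buyer is indifferent, so we recommend t with probability Pr[τᵢ=t].

If S₁ ≥ W/4, replace τᵢ by ∅ whenever wᵢ∉[a,W], and apply Lemma 6 with K=⌊log₂(8n)⌋. Then D ≤ 1+log₂log₂(8n).

In (b), both constructions are applied conditionally on the history. Either way, the one-buyer menus earn at least W/(144D) in total, and each option is bought at most as often as it occurs as the original reference option. It remains to combine the menus.

**Part (a).** If buyer i buys nothing, draw a dummy report for him. Choose its distribution so that his overall report has the law of ωᵢ. This is possible because no report is bought too often. Run A on the reports, and replace the outcomes of non-buyers by ∅.

The result is feasible. The other buyers' reports are independent and have their prior laws, so report t is worth exactly vᵢ(ωᵢ,t). The mechanism is therefore BIC and IR.

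**Part (b).** Maintain a simulated history, and offer only outcomes that the online rule assigns with positive probability after that history. Record each purchase. After a non-purchase, record a dummy outcome, drawn so that the recorded outcome has the conditional law of τᵢ.

The simulated history has the law of the online rule's history, so the revenue bound applies. The real allocation is feasible by downward closure.

**Part (c).** The numbers Pr[τᵢ=j] form a fractional matching. If S₀ ≥ W/4, some integral matching has Σv̄ᵢ(j) ≥ W/4. Reveal nothing, and offer each buyer only his matched item, at its mean value.

If S₁ ≥ W/4, use Lemma 5 directly. Put R_j = Σᵢ rᵢ(j)qᵢ(j). Then

$$\sum_jR_j\ge\frac{W}{96D},\qquad \sum_iq_i(j)\le\frac12.$$

Offer item j to buyer i at price v̄ᵢ(j)+rᵢ(j) exactly when j∈T′ᵢ and rᵢ(j) ≥ R_j. The omitted buyers contribute at most R_j/2 to R_j.

Let z_j be the probability that j is never sold. Every sale of j pays at least R_j, so

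$$\mathrm{Rev}\ge\sum_j(1-z_j)R_j.$$

Item j is available when i arrives with probability at least z_j, independently of his signal. If j is offered and available and his signal is j, then by (1) he buys something and pays at least rᵢ(j). So

$$\mathrm{Rev}\ge\tfrac12\sum_jz_jR_j.$$

Together these give 3·Rev ≥ ΣR_j, and hence Rev ≥ W/(288D). ∎

## 4. Proof of Theorem 2

### 4.1 Chains

Fix a large integer K and put M=K². Items come in types with identical copies. A *chain of weight c* consists of K states and K item types, both numbered 1,…,K, with these properties:

- State k has probability cM^{−k}, and type j has ncM^{−j} copies.
- State k values type j at M^k f(k,j). Here 0 ≤ f ≤ 1, f(k,k)=1, and f(k,j)=0 for j>k.
- All other states value these types at zero.

In each instance below, the leftover probability goes to a state that values nothing.

For a lottery x over the chain's types, with Σx_j ≤ 1, write F_k(x) = Σ_j f(k,j)x_j. Consider one buyer and one experiment. For a signal σ, put

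$$a_k(\sigma)=M^k\Pr[k\mid\sigma],\qquad A(\sigma)=\sum_ka_k(\sigma).$$

Then E a_k=c, and signal σ values x at Σ_k a_k(σ)F_k(x). The *level* ℓ(σ) is the least integer l ≥ 0 with A(σ) ≤ KM^l. It is at most K.

Let 𝒮 be a set of signals. Suppose each σ∈𝒮 receives a lottery x_σ over the chain's types and pays p_σ. Suppose also that it weakly prefers this contract to nothing and to every other contract in 𝒮. Let x̂_σ be x_σ with the coordinates j>ℓ(σ) set to zero.

**Lemma 7.** Let G₁,…,G_K ≥ 0. Suppose that for each σ∈𝒮 there is an x′, equal either to zero or to x̂_{σ′} for some σ′∈𝒮 with ℓ(σ′) ≤ ℓ(σ)−2, such that

$$F_k(\hat x_\sigma)-F_k(x')\le G_k\quad\text{for all }k\ge\ell(\sigma).$$

Then

$$\mathbb E[p_\sigma;\mathcal S]\ \le\ c\Big(2+\sum_kG_k\Big)+\mathbb E\Big[\sum_j\frac{M^j}{K}x_{\sigma,j};\ \mathcal S\Big].\tag{6}$$

**Proof.** Write l=ℓ(σ) and A=A(σ). If x′ comes from σ′, then p_{σ′} ≤ A(σ′) ≤ A/K. So the incentive constraint, or IR when x′=0, gives

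$$p_\sigma\le\sum_ka_k\big(F_k(x_\sigma)-F_k(x')\big)+A/K.$$

Replacing x_σ by x̂_σ changes the sum by at most

$$A\sum_{j>l}x_{\sigma,j}\le\sum_jM^jx_{\sigma,j}/K.$$

If l ≥ 1, the states k<l contribute at most M^{l−1} ≤ A/K. Therefore

$$p_\sigma\le\sum_ka_kG_k+2A/K+\sum_jM^jx_{\sigma,j}/K.$$

Take expectations, using E a_k=c and E A=cK. ∎

By the supply constraints, the last term of (6), summed over all buyers, is at most nc.

We also use the following fact. If X is binomial with mean λ ≥ 1, then

$$\mathbb E\min(X,\lambda)=\lambda-\tfrac12\mathbb E|X-\lambda|\ \ge\ \lambda-\tfrac12\sqrt\lambda\ \ge\ \lambda/2.\tag{7}$$

### 4.2 Pricing against lotteries

For j ≤ k, take f(k,j)=φ(k−j), where

$$\varphi(d)=\max\Big\{0,\ 1-\frac{\ln(1+d)}{\ln K}\Big\}.$$

**Lemma 8.** If every x_σ is a single item, the hypothesis of Lemma 7 holds with ΣG_k ≤ 3K/ln K.

**Proof.** Let J_l be the largest item type that occurs as x̂_σ for a signal of level at most l. Put J_l=−K if there is none, including when l<0. Then J_l is nondecreasing and J_l ≤ l. For a signal of level l, take x′ to be item J_{l−2}, or zero if there is no such item. Since φ is nonincreasing, we may use

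$$G_k=\max_{0\le l\le k}\big[\varphi(k-J_l)-\varphi(k-J_{l-2})\big].$$

Put Δ_l = J_l−J_{l−2}, so that Σ_{l=0}^K Δ_l ≤ 4K. If G_k ln K > y > 0, then some l satisfies

$$1\le 1+k-J_l<\Delta_l/(e^y-1).$$

At most 4K/(e^y−1) indices k have this property. Hence

$$\sum_kG_k\le\frac K{\ln K}\int_0^\infty\min\Big\{1,\frac4{e^y-1}\Big\}\,dy=\frac K{\ln K}\Big(\ln5+4\ln\frac54\Big)<\frac{3K}{\ln K}.\qquad∎$$

**Proof of Theorem 2(a).** Let n=KM^K. The nonzero states are the pairs (k,b)∈{1,…,K}×ℤ_K, and state (k,b) has probability M^{−k}/K.

Form 2K chains of weight 1/K, each with its own item types. Their state sets are the rows {(k,b)}_k and the diagonals {(k,b+k)}_k, for b∈ℤ_K. Each state lies in two chains, and two distinct states share at most one chain. The total number of items is at most 2n/(M−1) ≤ n.

In a pricing mechanism, condition on a buyer's experiment and price list. Apply Lemmas 7 and 8 to the signals that buy from each chain. Summing over buyers and chains bounds revenue by

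$$2K\cdot\frac nK\Big(\frac{3K}{\ln K}+3\Big)=\frac{6nK}{\ln K}+6n.$$

Now consider the following mechanism with full disclosure. The number X of buyers in state (k,b) has mean λ=M^{K−k}. This is also the number of copies of type k in each of that state's two chains.

Select min(X,λ) of the buyers who report this state, uniformly at random. By (7), each is selected with interim probability at least 1/2. Discard selections at random to make that probability exactly 1/2. A selected buyer receives type k from one of the two chains, chosen by a fair coin. Every buyer who reports (k,b) pays M^k/4. Reporting the zero state yields nothing and costs nothing.

A truthful buyer in state (k,b) has utility M^k/4. Under any other report he values at most one of the two possible items, so his expected value is at most M^k/4. The mechanism is thus BIC and IR, and it earns nK/4.

The ratio between the two revenues is Ω(ln K), and ln K = Θ(log log n). ∎

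### 4.3 Arbitrary mechanisms

We use Bronshtein's entropy bound [Br]: the concave 1-Lipschitz functions from [0,1] to [0,1] can be partitioned into Z = exp(O(√R)) cells, each of diameter at most 1/R in the supremum norm.

**Proof of Theorem 2(b).** Fix a large integer R. Put B=2ZR², K=B^R and n=M^K. Identify 1,…,K, from left to right, with the leaves of a B-ary tree of depth R. Let d(k,j) be the depth of the lowest common ancestor of k and j.

Use one chain of weight 1, with f(k,j)=d(k,j)/R for j ≤ k. There are at most n items. Giving type k to buyers in state k shows, by (7), that WEL ≥ nK/2.

Fix a BIC and IR mechanism, and consider one buyer's interim lotteries and payments. We verify the hypothesis of Lemma 7 with ΣG_k ≤ 3K/R.

*Profiles.* Write x(u) for the mass of a lottery x on the leaves below node u. If the path from the root to u is u₀,…,u_d=u, define the *profile of x at u* by

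$$\psi_{u,x}(i/R)=\frac1R\sum_{r=1}^{\min(i,d)}x(u_r),\qquad i=0,\dots,R,$$

and interpolate linearly. Since x(u_r) is nonincreasing in r, the profile is concave and 1-Lipschitz. It therefore belongs to one of the Z cells.

*Bad leaves.* Consider each node u of depth 1,…,R−1 and each cell. Find the first leaf l below u, if any, such that some signal σ of level l has ψ_{u,x̂_σ} in that cell. Mark the children of u that contain l or l+1.

Call a leaf *bad* if it is marked or lies below a marked node. The fraction of bad leaves is at most 2ZR/B=1/R. Put G_k=1 for bad leaves and G_k=2/R for the others. Then ΣG_k ≤ 3K/R.

*The comparison lottery.* Signals of level zero have x̂_σ=0, so x′=0 works for them. Let σ have level l ≥ 1, and let u₀,…,u_R be the path to leaf l.

Choose the largest d ≥ 1 for which some signal σ′ has both of these properties:

- its level is at most l−2 and is a leaf below u_d;
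- the profiles of x̂_{σ′} and x̂_σ at u_d lie in the same cell.

Put x′=x̂_{σ′}. If there is no such d, put d=0 and x′=0.

Let k ≥ l and i=d(k,l). The ancestors of k deeper than i contain no leaf at or to the left of l. Therefore

$$F_k(\hat x_\sigma)\le\psi_{u_d,\hat x_\sigma}(i/R)+\frac{(i-d)^+}R,\qquad F_k(x')\ge\psi_{u_d,x'}(i/R).$$

If i ≤ d+1, the difference is at most 2/R.

If i ≥ d+2, consider the cell containing the profile of x̂_σ at u_{d+1}. By maximality of d, the first leaf found for this node and cell is l−1 or l. So u_{d+2} is marked, k is bad, and the difference is at most 1=G_k.

Lemma 7 now bounds total revenue by n(3K/R+3) ≤ 12·WEL/R. Finally, log log n = O(log K) = O(R^{3/2}). ∎

## 5. Proof of Theorem 3

**The guarantee.** Let u_j=v_j−c_j be the value net of cost. For a uniformly random set J of z products, put

$$\Phi(z)=\mathbb E\max\big(\{0\}\cup\{u_j:j\in J\}\big).$$

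Then Φ(0)=0, and Φ(m) is the first-best surplus.

Let gap(J) be the amount by which this maximum falls when a best product is deleted. Deleting a random member of J shows that E gap(J)=z(Φ(z)−Φ(z−1)). Divide by z and sum over z. It follows that some fixed set J has

$$\mathbb E\,\mathrm{gap}(J)\ge\Phi(m)/(1+1/2+\dots+1/m).$$

Offer only J. Reveal which of its products has the largest positive net value, or that none has positive net value. Price product j at c_j+E[gap(J) | signal j], omitting products that are never signaled.

After signal j, the utility from j equals the conditional expectation of max({0}∪{u_k : k∈J∖{j}}). All markups are nonnegative, so j is a best choice. The profit is E gap(J).

**The lower bound.** Use one buyer from Section 4.2, with one product for each of the m=2K² item types. Give type j of every chain the cost M^j/K. The last term in (6) is then exactly the expected cost, so pricing earns profit at most 6K/ln K+4.

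Alternatively, disclose everything. For each state (k,b), offer the fair lottery over its two type-k products at price M^k/2. As in Section 4.2, this is incentive compatible and IR. It earns profit K/2−1, so the ratio is Ω(log m). ∎

## 6. Proof of Theorem 4

The instance perturbs the tight two-product example of [CLW25]. Let b=10⁴ and S=30+2b, and let N be sufficiently large. Put

$$h=3N/2,\qquad \mu=N+7-S,\qquad \nu=2N-1-S.$$

| State | Weight | v₁ | v₂ | v₃ | v₄ |
|---|---|---|---|---|---|
| L | N | 0 | 0 | 1 | 0 |
| A | 1 | 30 | 0 | 0 | 0 |
| B | 1 | b | 2b | 0 | 0 |
| H | 1 | h | h | μ | ν |

Probabilities are proportional to weights, and we multiply all expectations by N+3. Welfare is N+S+ν=3N−1. We show that every pricing mechanism earns at most 2N−1, which is less than (2/3)(3N−1). Throughout, O(·) refers to N→∞.

**Setup.** Fix prices p_j ≥ 0 and an experiment. Merge signals according to the buyer's choice j∈{0,1,2,3,4}, where 0 means no purchase.

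Let x_j, α_j, β_j, t_j be the weights of L, A, B, H in signal j, and put z_j=α_j+β_j+t_j. Let U_j ≥ 0 be the weighted utility in signal j, and let U=ΣU_j. Define the allocation loss

$$\Lambda=30(1-\alpha_1)+b(2-\beta_1-2\beta_2)+(\nu-h)(t_1+t_2)+\nu t_0.$$

Each of its terms is nonnegative. Revenue is allocated value minus utility, so

$$\mathrm{Rev}=2N-1+x_3-(N-8)t_3-\Lambda-U.$$

Suppose that Rev>2N−1. Then x₃>(N−8)t₃ ≥ 0. Define

$$\rho=\frac{x_3}N,\qquad \theta=1-\frac{t_3}\rho,\qquad G=8+(N-8)\theta,\qquad \kappa=\frac{\mu t_3}{x_3}=\frac{\mu(1-\theta)}N.$$

Then θ ≤ 1 and 0 ≤ κ ≤ 1. Our assumption says that Λ+U<ρG. In particular, G>0.

**The main inequality.** IR at signal 3 gives p₃ ≤ 1+κ. Every other signal could buy product 3, so

$$Q_j:=U_j-\mu t_j+\kappa x_j+2z_j\ \ge\ 0\qquad(j\ne3).$$

Direct calculation gives Σ_{j≠3}(μt_j−κx_j)=μθ. We also have Σz_j ≤ 3 and (1−ρ)G ≥ (N−x₃)θ⁺. Combining these facts with Λ+U<ρG yields

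$$\Lambda+\sum_{j\ne3}Q_j+(N-x_3)\theta^+\ <\ G-\mu\theta+6\ =\ 14+(S-15)\theta.\tag{8}$$

**Case θ ≥ 1/S.** The right side of (8) is at most S−1. Thus N−x₃=O(1) and t₀+t₁+t₂=O(1/N). Since 1−t₃ ≥ θ, we get t₄ ≥ 1/S−O(1/N).

The bound Λ<S−1 gives 30α₁+bβ₁+2bβ₂>1. So some j∈{1,2} has z_j>1/(3b). By IR, its price satisfies p_j ≤ 3b(S+ht_j)=O(1).

Signal 4 has weight O(1) and could buy this product. Hence U₄ ≥ ht₄−O(1), and

$$Q_4\ge(h-\mu)t_4-O(1)\longrightarrow\infty.$$

This contradicts (8) for large N.

**Case θ<1/S.** Now (8) gives Λ<15 and Q₂<15. For large N we have κ ≥ 0.9, and the bound on Λ gives

$$\alpha_1>\tfrac12,\qquad b\beta_1\le b(1-\beta_2)<15,\qquad N(t_1+t_2)\le31.$$

IR at signal 1 yields

$$p_1\le\frac{30\alpha_1+b\beta_1+ht_1}{\alpha_1}\le30+2(15+47)=154.$$

From Q₂<15 we get U₂+0.9x₂<46, so U₂<46 and x₂<52. But signal 2 could buy product 1, so

$$U_2\ge b\beta_2-p_1(x_2+3)\ge9985-154\cdot55=1515.$$

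This is again a contradiction. Hence Rev ≤ 2N−1. ∎

## 7. What remains open

For pricing, the multi-buyer rate is determined up to a constant factor. For arbitrary mechanisms, the worst-case ratio WEL/OPT lies between Ω((log log n)^{2/3}) and O(log log n), and I have not determined the exponent.

For one buyer, the margin in Theorem 4 is very small. Together with [CLW25], it places the exact pricing guarantee in [3/5, 2/3). Whether lotteries always recover 2/3 remains open.
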